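\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Hamiltonian flows and $\mathbf{Q}$-factorial terminalizations
of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\OO{{\mathcal O}}
\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\dd{{\mathbf d}}
\def\fg{{\mathfrak g}}
\def\fq{{\mathfrak q}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fb{{\mathfrak b}}
\def\fin{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{center}{\bf Introduction}\end{center}

Let $\OO$ be a nilpotent orbit in the Lie algebra $\fg$ of a complex simple
group $G$, and let $\tilde\OO$ be the normalization of its closure. A
$\QQ$-{\em factorial terminalization} of $\tilde\OO$ is a crepant projective
birational morphism $Y\to\tilde\OO$ whose source has $\QQ$-factorial terminal
singularities. The induction of Lusztig and Spaltenstein [L-S] provides natural
candidates. If $\OO$ is induced from an orbit $\OO'\subset\fl$, where
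$\fq=\fl\oplus\fn$ is a parabolic subalgebra, there is a {\em generalized
Springer map}
$$\nu:G\times^Q(\fn+\bar\OO')\to\bar\OO .$$
We write $Y(Q,\OO')$ for the normalization of its source. This paper gives a
short proof of the following theorem of Namikawa ([Na 1], Theorem (2.2.2)).
\medskip

{\bf Theorem}. {\em Suppose that $\fg$ is classical. Then $\tilde\OO$ has a
$\QQ$-factorial terminalization. Each one has the form $Y(Q,\OO')$, with
$Q\ne G$ unless $\tilde\OO$ is already $\QQ$-factorial and terminal. Any two
are joined by a sequence of Mukai flops of type $A$ or $D$.}
\medskip

The proof in [Na 1] constructs one terminalization and reaches the others by
the minimal model program. It describes the nef cones, classifies the small
contractions, and shows that a sequence of flops terminates. Fu [Fu 2] treated
the exceptional types along the same lines. In [Na 2] the classification of
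small contractions is replaced by a study of the nef cones of a deformation of
$Y(Q,\OO')$. Losev [Lo] and Matvieievskyi [Ma] obtain a terminalization of this
form in a uniform way from the universal Poisson deformation.

We instead start from an arbitrary crepant projective birational morphism
$Y\to\tilde\OO$, and read off $Q$ and $\OO'$ from an ample line bundle on $Y$
(Proposition (2.2.1)). Ratios of its sections of lowest degree for the scaling
action have algebraic Hamiltonian flows, because the Poisson bracket has degree
$-1$. These flows translate the moment map, whose values must stay nilpotent.
This forces the sections to map to a flag variety $G/Q$, and the same flows
split the fibre as $\fn\times\tilde\OO'$. The argument works for every
semisimple $\fg$. After it, the flops come from reordering the steps of a flag.

Thus we need no nef or movable cones, no termination argument, no
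classification of small contractions and no deformation theory. We also do
without [BCHM] and the classification of minimal degenerations in [K-P]. The
inputs are the Jacobson--Morozov resolution, basic facts on equivariant line
bundles, and the textbook facts on nilpotent orbits stated in (1.2) and (1.3).

What is new here is the proof of (2.2.1). Its statement can also be deduced
from the works above and the description of crepant partial resolutions by
faces of nef cones (cf.\ [SM]). The closest earlier argument is that of Fu
[Fu 1] for smooth $Y$. He uses the weight of the symplectic form and the
Bia{\l}ynicki-Birula decomposition to find a cotangent bundle inside $Y$, and
we owe to him the idea of exploiting this weight. Logarithmic derivatives of
Borel eigenfunctions were used to study moment maps by Knop [Kn]. The results
of \S1 are known, and we indicate their sources. We give short proofs of them,
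so that no result of [Na 1] is assumed.
\medskip

{\bf Notations and convention}. Varieties are irreducible and defined over
$\CC$. A {\em crepant model} of a normal variety $X$ with $K_X$ Cartier is a
projective birational morphism $f:Y\to X$ with $Y$ normal and $K_Y=f^*K_X$. If
$X$ is $\QQ$-factorial and terminal, such an $f$ is an isomorphism: it contracts
no divisor, so an $f$-ample divisor is the pull-back of its image, so $f$
contracts no curve. We also use freely that an equivariant birational morphism
to a variety with a dense orbit is an isomorphism over that orbit.

\begin{center}{\bf \S 1. Preliminaries}\end{center}

(1.1) {\em Nilpotent orbits and their symplectic forms}: Let $G$ be connected
and semisimple, with Killing form $\kappa$. Let $\OO\subset\fg$ be a nilpotent
orbit of dimension $2n$, with Kostant--Kirillov form $\omega$. The boundary of
$\OO$ is a finite union of orbits of even dimension. Hence
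$$\CC[\tilde\OO]=\CC[\OO],\qquad \mathrm{Cl}(\tilde\OO)=\mathrm{Pic}(\OO),$$
and $\omega^n$ generates the canonical sheaf of $\tilde\OO$. Scaling by $\CC^*$
preserves $\OO$, and the {\em degree} of a function will refer to this action.
For $x\in\fg$ the function $h_x=\kappa(\cdot,x)$ has degree $1$. The Poisson
bracket of $\omega$ has degree $-1$ and satisfies
$$\{h_x,\varphi\}=x\varphi ,$$
where the right side is the action of $\fg$ on rational functions.

An $sl(2)$-triple for $\OO$ gives a grading $\fg=\bigoplus\fg_i$ and a parabolic
subgroup $P$ with Lie algebra $\fg_{\ge0}$. The moment map $T^*(G/P)\to\fg$
restricts on
$$W:=G\times^P\fg_{\ge2}\ \subset\ G\times^P\fg_{\ge1}=T^*(G/P)$$
to a $G\times\CC^*$-equivariant resolution of $\bar\OO$, the {\em
Jacobson--Morozov resolution}. On each $G$-orbit, the symplectic form of
$T^*(G/P)$ is the pull-back of the Kostant--Kirillov form. Its restriction to
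$W$ is therefore a regular extension of $\omega$ (cf.\ [Pa], [Hi]).

The next lemma is a special case of a result of Namikawa on symplectic
varieties (see [Na 4], Corollary (0.3)).
\medskip

{\bf Lemma (1.1.1)}. {\em If $\bar\OO$ contains no orbit of codimension $2$,
then $\tilde\OO$ is terminal.}

{\em Proof}. If not, there is an exceptional prime divisor $D\subset W$ along
which $\omega$ is generically non-degenerate. It is $G$-stable, and its image is
the closure of an orbit $G\cdot z\ne\OO$. Let $D_z$ be its fibre over $z$ and
let $y\in D_z$ be general. Then $T_yD=\fg\cdot y+T_yD_z$. The moment map is
constant on $D_z$, so $T_yD_z$ is orthogonal to $\fg\cdot y$. It is also
isotropic. Indeed, $z\in\fb^\perp$ for some Borel subgroup $B$, and the inverse
image of $\fb^\perp$ in $T^*(G/P)$ is the union of the conormal bundles of the
finitely many $B$-orbits. So $T_yD_z$ lies in the line
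$(T_yD)^\perp\subset T_yW$. This gives $\dim G\cdot z\ge\dim D-1=2n-2$, a
contradiction. \fin

(1.2) {\em Induced orbits}: Let $Q\subset G$ be parabolic, with Levi subgroup
$L$ and $\fq=\fl\oplus\fn$. Let $\OO'$ be a nilpotent orbit in
$\fl\cong\fq/\fn$. The projective morphism
$\nu:G\times^Q(\fn+\bar\OO')\to\fg$, $[g,z]\mapsto Ad_g(z)$, has as image the
closure of a nilpotent orbit $\OO$, the {\em induced orbit}. One has
$\mathrm{codim}_\fg\OO=\mathrm{codim}_\fl\OO'$, so $\nu$ is generically finite
([L-S]; [C-M], 7.1). If $\nu$ is birational onto $\bar\OO$, we call $(Q,\OO')$ a
{\em birational datum} for $\OO$. We allow $Q=G$. These notions depend only on
the adjoint group, so they apply to reductive groups as well.
\medskip

{\bf Lemma (1.2.1)} (cf.\ [Na 1], (1.2.4)). {\em For a birational datum,
$Y(Q,\OO')$ is a crepant model of $\tilde\OO$. It is $\QQ$-factorial and
terminal if and only if $\tilde\OO'$ is.}

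{\em Proof}. The smooth open set $G\times^Q(\fn+\OO')$ has complement of
codimension at least $2$. Along the fibre $\fn+\OO'$, its canonical bundle is
the pull-back of $K_{\OO'}$ twisted by $\det(\fg/\fq)^*\otimes\det\fn^*$. This
is $Q$-equivariantly trivial, since $\fn\cong(\fg/\fq)^*$ and $\OO'$ has an
invariant volume form. So the open set has a nowhere vanishing $G$-invariant
top form. On $\OO$ it must be a constant multiple of $\omega^n$, which proves
crepancy. For the last claim, the translates of the big cell of $G/Q$ give a
covering of $Y(Q,\OO')$ by open sets of the form $\CC^N\times\tilde\OO'$. \fin

(1.2.2) Let $\bar Q\supset Q$ be a larger parabolic subgroup, with
$\bar\fq=\bar\fl\oplus\bar\fn$. Let $\nu_1$ be the generalized Springer map of
$(Q\cap\bar L,\OO')$ for the group $\bar L$, and let $\bar\OO_1$ be its image.
Then $\nu$ is the composite
$$G\times^Q(\fn+\bar\OO')\to G\times^{\bar Q}(\bar\fn+\bar\OO_1)\to\bar\OO .$$
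Since $\bar Q/Q=\bar L/(Q\cap\bar L)$, the first arrow is
$\mathrm{id}_{\bar\fn}\times\nu_1$ over the base point of $G/\bar Q$. Over each
translate of the big cell it is therefore the product of $\nu_1$ with an affine
space. In particular, $(Q,\OO')$ is birational if and only if
$(Q\cap\bar L,\OO')$ and $(\bar Q,\OO_1)$ both are.
\medskip

(1.3) {\em Nilpotent orbits of classical type}: The Jordan type
$\dd=[d_1,d_2,\dots]$ of a nilpotent endomorphism $e$ of $V$ is viewed as a
Young diagram with rows $d_1\ge d_2\ge\cdots$. Its columns have lengths
$c_i=\dim\ker e^i-\dim\ker e^{i-1}$, and it has $m_i=c_i-c_{i+1}$ rows of
length $i$. In type $A$ we need only one fact ([C-M], 7.2; [He]).
\begin{itemize}
\item[(A)] If $Q\subset SL(V)$ is the stabilizer of a flag with successive
quotients of dimensions $r_1,\dots,r_k$, then $(Q,0)$ is a birational datum for
the orbit whose column lengths are $r_1,\dots,r_k$, up to order.
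\end{itemize}
Now let $V$ carry a non-degenerate form, symmetric ($\epsilon=1$) or skew
($\epsilon=-1$). Let $G=G(V)$ be $SO(V)$ or $Sp(V)$, with Lie algebra $\fg(V)$.
Call an integer $i$ {\em paired} if $(-1)^i=\epsilon$. Call $\dd$ {\em
admissible} if $m_i$ is even for all paired $i>0$. We use the following facts
([C-M], 5.1 and 6.1).
\begin{itemize}
\item[(a)] Nilpotent orbits of the full isometry group correspond bijectively
to admissible partitions. Each is a single $G$-orbit, except when $\epsilon=1$,
$V\neq0$ and $\dd$ has no odd row. In that case it is the union of two
$G$-orbits, exchanged by $O(V)\setminus SO(V)$. The Jordan blocks can be chosen
so that blocks of different sizes are orthogonal, and so that, if $m_i=2$, the
two blocks of size $i$ are isotropic.
\item[(b)] An orbit of type $\dd$ has codimension
$\frac12\sum_i\bigl(c_i^2+\epsilon(-1)^ic_i\bigr)$ in $\fg(V)$. Here
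$-\sum(-1)^ic_i$ is the number of odd rows.
\item[(c)] The centralizer of $e$ in the isometry group, modulo its unipotent
radical, is
$\prod_{i\text{ paired}}Sp(m_i)\times\prod_{i\text{ unpaired}}O(m_i)$. For
$\epsilon=1$, the centralizer $G_e$ corresponds to the subgroup where the
product of the determinants is $1$.
\end{itemize}
Call $\dd$ {\em exceptional} if $\epsilon=1$ and $\dd=[2^{r-1},1^2]$ with $r$
odd. Its columns then have lengths $r+1$ and $r-1$. (Columns of length $0$ are
always ignored.)

The next statement is [Na 1], (1.4.3). The use of characters in its proof is due
to Fu [Fu 1], [Fu 2].
\medskip

{\bf Proposition (1.3.1)}. {\em Let $\OO\subset\fg(V)$ have type $\dd$. If the
columns of $\dd$ have distinct lengths and $\dd$ is not exceptional, then
$\tilde\OO$ is $\QQ$-factorial and terminal.}

{\em Proof}. By assumption $m_i\ge1$ for $1\le i\le d_1$. Let $e\in\OO$. There
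is an exact sequence
$\mathrm{Hom}(G_e,\CC^*)\to\mathrm{Pic}(\OO)\to\mathrm{Pic}(G)$ whose last term
is finite ([KKV], 3.2; [KKLV], 4.5). By (c), the first term is finite unless
some factor $SO(2)$ is inverted by no element of $G_e$. This requires
$\epsilon=1$ and that $O(2)$ be the only orthogonal factor, which makes $\dd$
exceptional. So $\mathrm{Cl}(\tilde\OO)$ is finite.

Next let $z\in\bar\OO\setminus\OO$, and put
$t_i=\mathrm{rank}\,e^i-\mathrm{rank}\,z^i$. These integers are non-negative,
not all zero, and vanish unless $0<i<d_1$. The columns of $z$ have lengths
$c_i+t_i-t_{i-1}$. By (b) and summation by parts,
$$\dim\OO-\dim G\cdot z=\sum_i t_i\bigl(m_i+\epsilon(-1)^i\bigr)
+\frac12\sum_i(t_i-t_{i-1})^2 .$$
Every term is non-negative. If $t_i>0$ for a paired $i$, then $m_i\ge2$ and the
first sum is at least $3$. Otherwise some unpaired $i$ has $t_i>0$ and
$t_{i\pm1}=0$. The forms $\langle e^i\cdot,\cdot\rangle$ and
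$\langle z^i\cdot,\cdot\rangle$ are then skew, so $t_i$ is even and the right
side is at least $4$. Now apply (1.1.1). \fin

(1.4) {\em One step of induction}: Let $F\subset V$ be isotropic of dimension
$r\ge1$, let $Q$ be its stabilizer, and put $V'=F^\perp/F$. Then
$\fl=gl(r)\oplus\fg(V')$. Let $\OO'\subset\fg(V')\subset\fl$ have type $\dd'$.
We define an admissible partition $\dd$ as follows.
\begin{itemize}
\item[(I)] Add two columns of length $r$ to $\dd'$. If the result is
admissible, it is $\dd$.
\item[(II)] Otherwise, $\dd$ is obtained from $\dd'$ by adding columns of
lengths $r+1$ and $r-1$.
\end{itemize}
To understand (II), pad $\dd'$ with zeros and group its rows of paired length
into consecutive equal pairs. Admissibility can fail in (I) only when rows $r$
and $r+1$ form one of these pairs. So in case (II) the partition $\dd$ is
admissible, $d_r=d_{r+1}$ is unpaired, and no other row has this length.

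The following goes back to [He]; see also [C-M], 7.3, [Na 1], (1.5) and [Ma].
\medskip

{\bf Lemma (1.4.1)}. {\em The induced orbit has type $\dd$. In case {\rm(I)},
$\nu$ is birational. In case {\rm(II)}, $\nu$ is birational if $V'=0$, and is
not birational if $\dd'$ has an odd row.}

{\em Proof}. The set $\fn+\OO'$ consists of the elements of $\fg(V)$ which kill
$F$ and induce on $V'$ an element of $\OO'$. Let $e$ have type $\dd$, with
Jordan blocks $J_1,J_2,\dots$ of sizes $d_1,d_2,\dots$ chosen as in (a). Put
$$F_+=\ker e\cap(J_1\oplus\dots\oplus J_r).$$
In case (II), define $F_-$ in the same way with $J_{r+1}$ in place of $J_r$.
These spaces are isotropic. Passing to $F_\pm^\perp/F_\pm$ shortens each of
$J_1,\dots,J_{r-1}$ by two. It shortens $J_r$ by two in case (I), and each of
$J_r,J_{r+1}$ by one in case (II). The resulting type is $\dd'$, so by Witt's
theorem an isometry carries $e$ into $\fn+\OO'$. By (b), the codimensions for
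$\dd$ and $\dd'$ differ by $r^2=\dim gl(r)$ in both cases. Hence the induced
orbit has type $\dd$, and we may take $e$ in it. We regard $\nu^{-1}(e)$ as a
set of subspaces $\tilde F\in G\cdot F$.

In case (I), let $\tilde F\in\nu^{-1}(e)$ and put $j=d_r-1>d_{r+1}$. Since
$e\tilde F=0$, we have $e^jV\subset e^{j-1}\tilde F^\perp$. So the image of
$e^jV$ in $\tilde F^\perp/\tilde F$ has dimension at most
$\sum_{i\le r}(d_i-j-1)=\dim e^jV-r$. This forces $\tilde F\subset e^jV$, and
so $\tilde F=\ker e\cap e^jV=F_+$.

In case (II) with $V'=0$, the partition $\dd$ is exceptional. The only maximal
isotropic subspaces between $eV$ and $\ker e$ are $F_+$ and $F_-$. They meet in
codimension one, so just one of them lies in $G\cdot F$.

In case (II) with an odd row in $\dd'$, the group $G$ is transitive on
isotropic subspaces of dimension $r$, and $\OO'$ contains all elements of type
$\dd'$. So both $F_+$ and $F_-$ lie in $\nu^{-1}(e)$. \fin

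(1.5) {\em Mukai flops}: By (A) and (1.4.1) there are pairs of resolutions
$$T^*Gr(a,a+b)\to\tilde\OO_{[2^a,1^{b-a}]}\leftarrow T^*Gr(b,a+b)
\qquad(0<a<b),$$
$$T^*Gr^+_{iso}(r,2r)\to\tilde\OO_{[2^{r-1},1^2]}\leftarrow T^*Gr^-_{iso}(r,2r)
\qquad(r\ge3\text{ odd}),$$
where $Gr^\pm_{iso}$ are the two families of maximal isotropic subspaces. These
are the {\em Mukai flops} of types $A$ and $D$ of [Na 3]. (For $r=3$ the second
is also of type $A$.) As in [Na 1], the same name is given to a diagram
$Y\to\bar Y\leftarrow Y'$ which, locally on $\bar Y$, is the product of one of
them with a variety.

\begin{center}{\bf \S 2. Main Results}\end{center}

(2.1) Let $\fg$ be classical. We first decide which birational data give
$\QQ$-factorial terminalizations. Write $Q$ as the stabilizer of a flag
$0=F_0\subset F_1\subset\dots\subset F_k$, and put $r_i=\dim F_i/F_{i-1}$. In
type $A$ we take $F_k=V$ and $V'=0$. In the other types the $F_i$ are isotropic
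and $V'=F_k^\perp/F_k$. For $\epsilon=1$ we require $\dim V'\ne2$. This is no
restriction, since otherwise one can append an isotropic line of $V'$ without
changing $Q$. Up to the centre, $\fl=\bigoplus gl(r_i)\oplus\fg(V')$. Consider
the condition
\begin{itemize}
\item[$(*)$] $\OO'$ lies in $\fg(V')$, and its type $\dd'$ has columns of
distinct lengths and is not exceptional.
\end{itemize}
In type $A$ this means $\OO'=0$. Under $(*)$ the partition $\dd'$ is empty or
has a row of length $1$, so it determines $\OO'$.
\medskip

{\bf Proposition (2.1.1)}. {\em Let $\OO$ be a nilpotent orbit in a classical
simple Lie algebra.}

(1) {\em For a birational datum, $Y(Q,\OO')$ is a $\QQ$-factorial
terminalization of $\tilde\OO$ if and only if $(*)$ holds. Such a datum exists.}

(2) {\em All such data have the same $\dd'$ and, up to order, the same
$r_1,\dots,r_k$.}

{\em Proof}. (1) Condition $(*)$ is sufficient by (1.2.1) and (1.3.1). If it
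fails, then some factor of $\OO'$ has a birational datum with a proper parabolic
subgroup. For a non-zero factor in $gl(r_i)$, use (A). If $\dd'$ has two equal
columns, their removal leaves an admissible partition; use case (I) of (1.4.1),
conjugating by an isometry of $V'$ if necessary. If $\dd'$ is exceptional, use
case (II); the parabolic subgroup is proper because $\dim V'\ne2$. We obtain a
crepant model of $\tilde\OO'$ which contracts a flag variety of positive
dimension. So neither $\tilde\OO'$ nor $Y(Q,\OO')$ is both $\QQ$-factorial and
terminal. By (1.2.2) we also obtain a birational datum for $\OO$ with a smaller
$Q$. Hence a birational datum with $Q$ minimal satisfies $(*)$.

(2) In type $A$ this is (A). In the other types, (1.2.2) shows that the type
$\dd$ of $\OO$ arises from $\dd'$ by $k$ birational steps as in (1.4), with
$r=r_k,\dots,r_1$. A step (I) preserves the number of odd rows. By (1.4.1), a
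birational step (II) starts from a partition without odd rows; it therefore has
$\epsilon=1$ and $r$ odd, and it creates two odd rows. So at most one step is of
kind (II). If there is one, then $\dd'$ has no odd row, and is empty by $(*)$.

Remove pairs of equal columns from $\dd$ until a partition $\dd^\circ$ with
distinct columns remains. There are two possibilities.
\begin{itemize}
\item All steps are of kind (I). Then $\dd^\circ=\dd'$ is not exceptional, and
the $r_i$ are the lengths of the removed pairs.
\item One step, with parameter $r$, is of kind (II). Then
$\dd^\circ=[2^{r-1},1^2]$ is exceptional, $\dd'$ is empty, and the $r_i$ are $r$
together with the lengths of the removed pairs.
\end{itemize}
Thus $\dd$ determines which case occurs, and with it $\dd'$ and the $r_i$. \fin

(2.2) We come to the central step. Here $G$ is any connected semisimple group.
\medskip

{\bf Proposition (2.2.1)}. {\em Every crepant model $Y$ of $\tilde\OO$ is
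isomorphic over $\tilde\OO$ to $Y(Q,\OO')$ for some birational datum
$(Q,\OO')$.}

{\em Proof}. Let $\mu:Y\to\bar\OO\subset\fg$ be the natural map.

{\bf (1)} {\em The group action and the bracket.} Let $Y_1$ be the set of smooth
points of $Y$ at which the birational map to $W$ is defined. Its complement has
codimension at least $2$. The form $\omega^n$ is regular on $W$ and vanishes
nowhere on $Y_1$. So $Y_1\to W$ is \'etale, hence an open immersion, and its
image lies in the open set $W_1$ where $\omega$ is non-degenerate. In particular
the Poisson bracket is regular on $Y_1$, and therefore on the normal variety
$Y$.

A prime divisor of $W_1$ which misses $Y_1$ also misses $\OO$, since every prime
divisor of $\OO$ has a proper transform on $Y$. It is thus a component of
$W_1\setminus\OO$, and is stable under the connected group $G\times\CC^*$.
Removing these divisors from $W_1$, we get a smooth $G\times\CC^*$-variety
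$U\supset Y_1$ which agrees with $Y$ in codimension one.

Let $M$ be an ample line bundle on $Y$. Its restriction to $Y_1$ extends to $U$.
A line bundle on a normal variety with an action of a connected linear group has
a linearizable power ([KKLV], 2.4). After replacing $M$ by a power, we may
therefore assume that $G\times\CC^*$ acts rationally on the ring
$$R=\bigoplus_{m\ge0}R_m,\qquad R_m=H^0(Y,M^m)=H^0(U,M^m),$$
and that $R_1$ generates $R$ over $R_0=\CC[\tilde\OO]$. So $G\times\CC^*$ acts
on $Y=\mathrm{Proj}\,R$, and $\mu$ is equivariant.

The word ``degree'' still refers to $\CC^*$, and not to $m$. The ring $R_0$ has
no negative degrees and $R_1$ is a finite $R_0$-module. Twisting by a character
of $\CC^*$, we arrange that the lowest degree in $R_1$ is $0$. Then $R$ has no
negative degrees.

{\bf (2)} {\em The flows.} Let $s\in R_m$, $m\ge1$, be non-zero of degree $0$.
The coordinate ring of the affine open set $Y_s=\{s\ne0\}$ has no negative
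degrees. Take $u,\varphi\in\CC[Y_s]$ of degree $0$. The derivation
$u\{\cdot,\varphi\}$ lowers degrees by one, so it is locally nilpotent. Its
exponential defines an automorphism $\theta$ of $Y_s$ which fixes all functions
of degree $0$ and sends $h_x$ to $h_x+u\cdot x\varphi$. In other words,
\begin{equation}
\kappa(\mu(\theta y),x)=\kappa(\mu(y),x)+u(y)\,(x\varphi)(y)
\qquad(y\in Y_s,\ x\in\fg).\tag{$\dagger$}
\end{equation}

{\bf (3)} {\em The parabolic subgroup.} Choose an irreducible $G$-submodule
$E\subset R_1$ of degree $0$. Let $\sigma\in E$ be a highest weight vector, of
weight $\lambda$, for a Borel subgroup $B$. We claim that every $B$-eigenvector
$\tau\in R_m$ of degree $0$ has weight $m\lambda$.

Write its weight as $m\lambda+\chi$. Apply (2) with $s=\sigma\tau$,
$\varphi=\tau/\sigma^m$ and $u=1/\varphi$. Choose $y\in Y_s$ at which all
functions of positive degree vanish, so that $\mu(y)=0$. By $(\dagger)$, the
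element $z=\mu(\theta y)$ satisfies $\kappa(z,x)=\chi(x)$ for $x\in\fb$. In
particular $z\in[\fb,\fb]^\perp=\fb$. But $z$ is nilpotent, so
$z\in[\fb,\fb]=\fb^\perp$. Hence $\chi=0$, as claimed.

Let $G/Q$ be the closed orbit in the space $\mathbf P(E^*)$ of lines in $E^*$,
and let $I_m\subset\mathrm{Sym}^mE$ be the space of forms vanishing on it. The
vector $\sigma^m$ spans the $m\lambda$-weight space of $\mathrm{Sym}^mE$ and is
not in $I_m$. So $m\lambda$ is not a highest weight of $I_m$. By the claim,
$I_m$ maps to zero in $R_m$. The linear system $E$ therefore defines a
$G$-equivariant morphism
$$\pi:Y^\circ\to G/Q$$
on the complement $Y^\circ$ of its base locus. Let $o$ be the base point of
$G/Q$ and put $Z=\pi^{-1}(o)$. Then $Y^\circ=G\times^QZ$, which is Zariski
locally trivial over $G/Q$, so $Z$ is a normal variety. Choose $s\in E$ with
$s(o)\ne0$. Since $Z$ is closed in $Y_s$, it is affine.

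{\bf (4)} {\em The fibre.} Regular functions on $\{s\ne0\}\subset G/Q$ pull back
to functions of degree $0$ on $Y_s$. The cotangent space of $G/Q$ at $o$ is
$\fq^\perp=\fn$. So we can choose such functions $\varphi_v$, depending linearly
on $v\in\fn$, with $(x\varphi_v)(o)=\kappa(v,x)$ for all $x\in\fg$. Their mutual
brackets have degree $-1$ and hence vanish. The automorphisms $\theta_v$ which
(2) attaches to $u=1$ and $\varphi=\varphi_v$ thus form an algebraic action of
the vector group $\fn$ on $Y_s$. This action preserves the fibres of $\pi$, and
$(\dagger)$ becomes
$$\mu(\theta_vy)=\mu(y)+v\qquad(y\in Z,\ v\in\fn).$$
The elements $\mu(y)$, $v$ and $\mu(y)+v$ are nilpotent, hence isotropic for
$\kappa$. It follows that $\kappa(\mu(y),v)=0$, so
$\mu(Z)\subset\fn^\perp=\fn\oplus\fl$. Each $\fn$-orbit in $Z$ now meets
$Z':=Z\cap\mu^{-1}(\fl)$ exactly once, and the $\fn$-component of $\mu$ gives
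$$Z\cong\fn\times Z',\qquad\mu|_Z=\mathrm{id}_\fn\times\mu|_{Z'} .$$
In particular $Z'$ is a normal affine $L$-variety.

The map $\mu$ is an isomorphism over $\OO$, and we view $\OO$ as an open subset
of $Y^\circ$. Then $Z\cap\OO$ is a dense $Q$-orbit in $Z$, embedded in $\fq$ by
$\mu$. Its projection to $\fl$ is a nilpotent orbit $\OO'$. By the product
decomposition, $\mu:Z'\to\bar\OO'$ is birational. Being $L$-equivariant, it is
an isomorphism over $\OO'$. Therefore
$$\CC[\bar\OO']\subset\CC[Z']\subset\CC[\OO']=\CC[\tilde\OO'],$$
and normality gives $Z'=\tilde\OO'$.

So $Y^\circ=G\times^QZ$ is the normalization of $G\times^Q(\fn+\bar\OO')$, and
$\nu$ is birational because $\mu$ is. Finally, $Y^\circ$ is now proper over
$\bar\OO$, so it is closed as well as open in $Y$. Hence $Y=Y^\circ=Y(Q,\OO')$.
\fin

(2.3) We can now prove the theorem of the introduction.
\medskip

{\bf Theorem (2.3.1)}. {\em Let $\OO$ be a nilpotent orbit in a classical simple
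Lie algebra.}

(1) {\em $\tilde\OO$ has a $\QQ$-factorial terminalization.}

(2) {\em Each $\QQ$-factorial terminalization is the normalization of a
generalized Springer map $G\times^Q(\fn+\bar\OO')\to\bar\OO$, where $\OO$ is
induced from $\OO'$. Here $Q\ne G$ unless $\tilde\OO$ is $\QQ$-factorial and
terminal.}

(3) {\em Any two of them are joined by a sequence of Mukai flops of type $A$ or
$D$.}

{\em Proof}. Parts (1) and (2) follow from (2.1.1) and (2.2.1). For (3), let
$(Q,\OO')$ be a birational datum satisfying $(*)$. Consider two operations on
its flag.
\begin{itemize}
\item[(i)] If $r_i\ne r_{i+1}$, replace $F_i$ by a subspace between $F_{i-1}$
and $F_{i+1}$ so that $r_i$ and $r_{i+1}$ are interchanged.
\item[(ii)] If $\epsilon=1$, $V'=0$ and $r_k$ is odd, replace $F_k$ by a maximal
isotropic subspace of the other family which contains $F_{k-1}$.
\end{itemize}
Let $Q'$ be the stabilizer of the new flag. In (ii) with $r_k=1$ we have $Q'=Q$.
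In the remaining cases, let $\bar Q\supset Q,Q'$ be the stabilizer of the
unchanged subspaces. Its Levi subalgebra has a factor $sl(r_i+r_{i+1})$ in (i),
and $so(2r_k)$ in (ii). After normalization, the maps $\nu_1$ of (1.2.2) for $Q$
and $Q'$ are the products of $\tilde\OO'$ with the two halves of a diagram in
(1.5). By (1.2.2), $(Q',\OO')$ is again a birational datum for $\OO$ satisfying
$(*)$, and
$$Y(Q,\OO')\to Y(\bar Q,\OO_1)\leftarrow Y(Q',\OO')$$
is a Mukai flop, of type $A$ in (i) and of type $D$ in (ii).

Now take two $\QQ$-factorial terminalizations. By (2.2.1) and (2.1.1), they come
from data satisfying $(*)$, with the same $\dd'$ and the same $r_i$ up to order.
Using (i), we make the orders agree. If the two flags are then $G$-conjugate, so
are the data, and the two varieties are isomorphic over $\tilde\OO$.

Otherwise $\epsilon=1$, $V'=0$, and the two spaces $F_k$ lie in different
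families. An element of $O(V)\setminus SO(V)$ carries one flag to the other. It
preserves $\OO$, which is induced from $0$ for both flags. By (a), the type of
$\OO$ has an odd row. So a step (II) occurs in the proof of (2.1.1), and some
$r_i$ is odd. Move this $r_i$ to the last place by (i), change the family by
(ii), and restore the order by (i). Since (i) never alters $F_k$, the two flags
have become $G$-conjugate. \fin

{\bf Example (2.4)}. The orbit of type $[6,4,1^2]$ in $sp(12)$ has columns
$4,2,2,2,1,1$. Removing the pairs $2,2$ and $1,1$ leaves $\dd^\circ=[2^2,1^2]$.
So its $\QQ$-factorial terminalizations are induced from the orbit $[2^2,1^2]$
of $sp(6)$, with $(r_1,r_2)=(2,1)$ or $(1,2)$. One flop of type $A$ joins them.

The orbit of type $[4^2,1^2]$ in $so(10)$ has columns $4,2,2,2$. It has the same
$\dd^\circ$, which is now exceptional. So $\OO'=0$ and $\{r_1,r_2\}=\{2,3\}$,
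and we are in the setting of [Na 3]. Marking the family of $F_2$ by a sign, we
get the chain of crepant resolutions
$$(3,2)^+\overset{A}{\longleftrightarrow}(2,3)^+
\overset{D}{\longleftrightarrow}(2,3)^-
\overset{A}{\longleftrightarrow}(3,2)^- .$$

\end{document}
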